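\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Linear lists with shortest quantum programs in polynomial time\\ (or the power of superposition)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C(x)$ be the Kolmogorov complexity of an $n$-bit string $x$. Bauwens and Zimand gave a randomized algorithm that lists $n$ strings, one of which describes $x$ in $C(x)+O(\log n)$ bits, or in $C(x)+O(\log^2 n)$ bits if the time is polynomial. They also proved that reaching $C(x)+O(1)$ requires lists of size $\Omega(n^2)$, whatever the running time. We show that this trade-off disappears when descriptions may consist of qubits, even though quantum descriptions are no shorter than classical ones. In polynomial time one can prepare $n$ quantum states, one of which is a program for $x$ with $C(x)+O(1)$ qubits. Both the size of the list and the length of the program are optimal. Given an upper bound $k$ on $C(x)$ that exceeds a constant multiple of $\log n$, a single state of $k+O(1)$ qubits suffices. A classical randomized algorithm needs about $\log n$ further bits for this task. The main ingredient is an explicit family of unit vectors in dimension $O(K)$, any $K$ of which are on average close to orthonormal.
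\end{abstract}

\section{Introduction}

Fix a universal machine $U$. A program for $x$ is an input on which $U$ prints $x$, and the Kolmogorov complexity $C(x)$ is the least length of such a program. A program is called $c$-short if it exceeds this length by at most $c$. An ideal compressor would turn every $x$ into an $O(1)$-short program. No algorithm does so, because it would approximate $C(x)$. Beigel et al.~\cite{beigel} proved that even an algorithm that may guess the number $C(x)$ several times needs $\Omega(n)$ guesses on $n$-bit strings. Hence the most one can hope to compute is a list of about $n$ candidates, one of which is $O(1)$-short.

Bauwens, Makhlin, Vereshchagin and Zimand~\cite{bmvz} found that $O(n^2)$ candidates suffice, and that a deterministic algorithm needs that many. Teutsch~\cite{teutsch} and Zimand~\cite{zimand} obtained larger polynomial-size lists in polynomial time. Bauwens and Zimand~\cite{bz14} then reached linear size by using random bits. With high probability their list of $n$ strings contains an $O(\log n)$-short program, and in polynomial time they obtain an $O(\log^2 n)$-short one. They also proved that a randomized algorithm whose lists of size $T$ contain $c$-short programs must satisfy
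\begin{equation}\label{e:classical}
T\cdot 2^c\,(c+1)^2=\Omega(n^2).
\end{equation}
In later work~\cite{bz23} they studied compressors that are told an upper bound $k$ on the complexity and output one string. There the overhead is $O(\log k\cdot\log n)$ in polynomial time, and at least $\log n-O(\log\log n)$ in any computable time. Thus a linear list and a constant overhead exclude each other. Moreover, even logarithmic overhead in polynomial time calls for explicit extractors with nearly optimal parameters.

We show that a linear list, constant overhead and polynomial time can be achieved together if a program is allowed to be a quantum state. This change does not move the target. M\"uller~\cite{muller}, answering a question of Berthiaume, van Dam and Laplante~\cite{bvl}, proved that the shortest quantum program for a string $x$ has $C(x)\pm O(1)$ qubits. What changes is that such programs can be found. For any fixed error probability we prove the following.
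\begin{itemize}
\item From $x$ one can prepare in polynomial time $n$ states, one of which is a program for $x$ with $C(x)+O(1)$ qubits (Theorem~\ref{t:list}).
\item From $x$ and any $k\ge\max\{C(x),a\log n\}$, where $a$ is a constant, one can prepare in polynomial time a program for $x$ with $k+O(1)$ qubits (Theorem~\ref{t:target}). The same state works for every side information $z$ of the decompressor such that $C(x\mid z)\le k$. This is a version of Muchnik's theorem~\cite{muchnik} with constant overhead and no help bits.
\end{itemize}
The proofs occupy Sections~\ref{s:ub} and~\ref{s:construction}. Section~\ref{s:lb} shows that the list size and the threshold $a\log n$ are optimal up to constant factors. Section~\ref{s:vs} isolates the separation from classical algorithms, which holds without assumptions and for every computable time bound.

Our theorems concern quantum programs. They do not settle whether $O(\log n)$-short \emph{classical} programs can be listed in polynomial time with linear list size. As in the classical results, decompression is not efficient.

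\smallskip
\textbf{Discussion: The power of superposition.}
A classical universal compressor picks a hash function at random and sends its name together with the hash value. The name carries no information about $x$, and it is the source of the $\log n$ in the lower bounds. A quantum compressor can use all hash functions at once. For example, view $x$ as a polynomial $f_x$ over a finite field and send the uniform superposition of the pairs $(r,f_x(r))$. These states are quantum fingerprints in the sense of Buhrman, Cleve, Watrous and de Wolf~\cite{bcww}, and they are the columns of DeVore's matrices~\cite{devore}. Their pairwise inner products are so small that they already lead to overhead $O(\log (n/k))$. A bound on all pairs cannot give more. By a theorem of Alon~\cite{alon}, $2^n$ unit vectors with inner products at most $2^{-k/2}$ need dimension $\Omega(2^k n/k)$.

We therefore ask only for orthogonality \emph{on average}, within each set of $2^k$ strings. We first shorten $x$ to $O(k)$ bits by a lossless condenser whose seed is in superposition, and then fingerprint the result. (Fawzi, Hayden and Sen~\cite{fhs} put extractor seeds in superposition for a different purpose.) The seed register is wasted if two strings that collide for one seed tend to collide for many. We prevent this with short tags computed by a non-malleable extractor. Matters are arranged so that, when $x$ collides with $x'$, the seed of the tag of $x$ is in effect chosen by $x'$. After this the seed register carries as much information about $x$ as any other part of the state.

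The decompressor has a second difficulty. It learns the strings of complexity at most $k$ one by one, and each measurement may disturb the state of a string that will appear later. We show that orthogonality on average nevertheless allows it to recognize \emph{every} such string.

\section{Preliminaries}

Logarithms are binary. The machine $U$ is a fixed optimal machine with a condition, $C(x\mid z)=\min\{|p| : U(p,z)=x\}$, and $C(x)$ refers to the empty condition. For a matrix, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_F$ is the Frobenius norm. Finite fields of characteristic~2, and irreducible polynomials over them, can be constructed in deterministic polynomial time~\cite{shoup}.

A \emph{quantum machine} is an algorithm that, given a number $m$ and a condition $z$, enumerates a finite or infinite sequence $(x_1,M_1),(x_2,M_2),\dots$ Here the $x_i$ are strings and the $M_i$ are positive semidefinite $2^m\times2^m$ matrices over $\mathbb Q(\sqrt{-1})$ with $\sum_i M_i\preceq I$. On an $m$-qubit state $\psi$ the machine outputs $x$ with probability $\sum_{i:\,x_i=x}\psi^*M_i\psi$. With the remaining probability it does not halt.

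This is the input-output behavior of a classical computer that applies gates and measurements to the $m$ qubits and to work qubits. Each halting branch of such a computer contributes one pair. Conversely, the computer can realize any such sequence, up to an arbitrarily small total error, by one two-outcome measurement per pair. The halting time may depend on the measurement outcomes, whereas in~\cite{bvl,muller} it is determined by the input.

We fix a \emph{standard} quantum machine $Q$. This means that for every quantum machine $V$ there is a string $w$ such that $Q$ behaves on $\ket w\otimes\psi$ as $V$ does on $\psi$, for every condition. To obtain $Q$, let the prefix $1^e0$ select the $e$-th enumeration algorithm, and stop that algorithm if it violates the definition. Since $U$ defines a quantum machine, classical programs become programs for $Q$ after a fixed prefix is added.

A state on which $Q$ outputs $x$ with probability at least $1-\delta$ is a \emph{quantum program for $x$ with error $\delta$}. It is \emph{$c$-short} if it has at most $C(x)+c$ qubits. Our circuits use Hadamard, NOT and Toffoli gates, start from the zero state, and return their work qubits to zero. The analogue of M\"uller's theorem is easy in this model.

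\begin{lemma}\label{l:muller}
If $x$ has an $m$-qubit program with error less than $1/2$, then $C(x)\le m+O(1)$.
\end{lemma}
\begin{proof}
For such $x$ we have $\sum_{i:\,x_i=x}\Tr M_i>1/2$, while $\sum_i\Tr M_i\le 2^m$. So fewer than $2^{m+1}$ strings satisfy the first inequality, and they can be enumerated from $m$. The index of $x$, written with exactly $m+1$ bits, determines $m$ and $x$.
\end{proof}

We use two explicit objects. \emph{Explicit} means computable in time $\poly(n,\log(1/\eps))$, and $c_0\ge1$ is an integer constant large enough for both statements. The first is the lossless expander of Guruswami, Umans and Vadhan~\cite[Theorem 1.3, with $\alpha=1$]{guv}.

\begin{theorem}\label{t:guv}
For all $k\le n$ and $0<\eps\le1/2$ there is an explicit $\Gamma\colon\zo^n\times\zo^d\to\zo^{2k+2d}$ with $d\le c_0\log(n/\eps)$ such that every set $B$ of at most $2^k$ strings satisfies $|\Gamma(B\times\zo^d)|\ge(1-\eps)2^d|B|$.
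\end{theorem}

Let $U_d$ be uniform on $\zo^d$. Following Dodis and Wichs~\cite{dw}, $\Ext\colon\zo^n\times\zo^d\to\zo^t$ is a \emph{$(k,\eps)$ non-malleable extractor} if the following holds for every $X$ of min-entropy at least $k$ and every map $A\colon\zo^d\to\zo^d$ without fixed points. The distributions
\[
\big(\Ext(X,U_d),\ \Ext(X,A(U_d)),\ U_d\big)\quad\text{and}\quad\big(U_t,\ \Ext(X,A(U_d)),\ U_d\big)
\]
are at statistical distance at most $\eps$, where $X$, $U_d$ and $U_t$ are independent. In particular, $(\Ext(X,U_d),U_d)$ is $\eps$-close to uniform. Discarding output bits preserves the definition. The second object is due to Li~\cite[Section 1.1, seeded non-malleable extractors, with $\gamma=1/2$]{li}.

\begin{theorem}\label{t:li}
For all $0<\eps\le1/2$ and $c_0\log(n/\eps)\le k\le n$ there is an explicit $(k,\eps)$ non-malleable extractor with $\lfloor k/4\rfloor$ output bits and seed length $d$, where $\log(1/\eps)\le d\le c_0\log(n/\eps)$.
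\end{theorem}

We apply non-malleability through an observation of Chattopadhyay and Zuckerman~\cite{cz}.

\begin{lemma}\label{l:cz}
Let $\Ext$ be a $(k,\eps)$ non-malleable extractor with $t$ output bits, and let $X$ be uniform on a set of size at least $2^k$. All but a fraction $\sqrt\eps$ of the seeds can be declared \emph{good}, so that for all distinct good seeds $s,s'$ and all values $v,v'$,
\begin{align*}
\Pr[\Ext(X,s)=v]&\le 2^{-t}+\sqrt\eps,\\
\Pr[\Ext(X,s)=v,\ \Ext(X,s')=v']&\le 2^{-t}(2^{-t}+\sqrt\eps)+\sqrt\eps .
\end{align*}
\end{lemma}
\begin{proof}
Call $s$ bad if, for some $s'\ne s$, the pair $(\Ext(X,s),\Ext(X,s'))$ is more than $\sqrt\eps$ away from $(U_t,\Ext(X,s'))$. Let $A$ send each bad seed to such an $s'$, and each other seed to any different seed. The distance in the definition is the average over $s$ of these distances, so at most a fraction $\sqrt\eps$ of the seeds are bad. The first inequality follows by taking a marginal. The second follows from the goodness of $s$ and the first inequality for $s'$.
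\end{proof}

\section{The upper bounds}\label{s:ub}

We now state our results precisely. In both, $x\in\zo^n$ and $0<\delta<1/2$ is rational.

\begin{theorem}\label{t:list}
There is a deterministic polynomial-time algorithm that on input $x,\delta$ outputs $n$ circuits, one of which prepares an $O(\log(1/\delta))$-short quantum program for $x$ with error~$\delta$.
\end{theorem}

\begin{theorem}\label{t:target}
There are a constant $a$ and a deterministic polynomial-time algorithm that on input $x,1^k,\delta$ outputs a circuit preparing a state of at most
\[
\max\{k,\ a\log n\}+O(\log(1/\delta))
\]
qubits. On this state, and with any condition $z$ such that $C(x\mid z)\le k$, the machine $Q$ outputs $x$ with probability at least $1-\delta$.
\end{theorem}

Both rest on the following property, which takes over the role played in~\cite{bz14} by graphs with the rich owner property. For a family $(\psi_x)$ of unit vectors and a finite set $B$ of indices, let $G_B=(\psi_x^*\psi_{x'})_{x,x'\in B}$ be the Gram matrix.

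\begin{definition}
The family $(\psi_x)$ has the \emph{near-orthogonality property} for parameters $(K,\eps)$ if $\|G_B-I\|_1\le\eps|B|$ for every set $B$ of at most $K$ indices.
\end{definition}

In other words, the eigenvalues of $G_B$ are on average within $\eps$ of $1$. This forces the dimension to be at least $(1-\eps)K$, if the family has $K$ members. The next theorem, proved in Section~\ref{s:construction}, attains that dimension up to a constant factor.

\begin{theorem}\label{t:states}
There is an integer $a\ge30$ for which the following holds. Let $m\ge a^2$ and $\ell=\lfloor m/a\rfloor$. There is a family of $m$-qubit states $\psi_x$, indexed by all strings of length less than $2^\ell$, such that:
\begin{enumerate}
\item a circuit preparing $\psi_x$ is computable from $x$ and $m$ in time $\poly(|x|,m)$, and the matrices $\psi_x\psi_x^*$ and $G_B$ are rational;
\item for every $K\le2^m$ the family has the near-orthogonality property for parameters $K$ and
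\[
\eps=100\big(2^{-\ell/2}+\sqrt{K/2^m}\,\big).
\]
\end{enumerate}
\end{theorem}

We first turn the property into a decompressor. The idea is to test early for those strings that are about to be endangered, whether or not they have been enumerated. This imitates the way Feldman, Friedman and Pippenger~\cite{ffp} reserve neighbors in online matching. The measurement is an online relative of the pretty good measurement~\cite{hw}.

\begin{lemma}\label{l:online}
Let $0<\delta<1$ be rational. Let $(\psi_x)$ be a finite family with the near-orthogonality property for $(2K,\delta^3/80)$, for which the matrices $\psi_x\psi_x^*$ and $G_B$ are rational. There is an algorithm that, given these data and an enumeration of at most $K$ indices, enumerates pairs $(x,M_x)$ with $M_x$ rational, $M_x\succeq0$ and $\sum M_x\preceq I$. Every enumerated index $x$ receives a pair with $\psi_x^*M_x\psi_x\ge1-\delta$.
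\end{lemma}

\begin{proof}
Put $\lambda=\delta/2$ and $\theta=\lambda^2/5$, so that $\delta^3/80=\lambda\theta/2$. For a set $A$ of indices define
\[
R_A=\lambda\Big(\lambda I+\sum_{x\in A}\psi_x\psi_x^*\Big)^{-1},\qquad
\sigma(x\mid A)=\psi_x^*R_A\psi_x,\qquad
H_A=\frac{G_A+\lambda I}{1+\lambda}.
\]
We have $0\prec R_A\preceq I$, so $0<\sigma(x\mid A)\le1$. Write $A+x$ for $A\cup\{x\}$.

\emph{The measurement.} We shall produce a sequence of distinct indices that includes all enumerated ones. An index $x$ whose predecessors form the set $A$ receives
\[
M_x=R_A-R_{A+x}=\frac{R_A\psi_x\psi_x^*R_A}{\lambda+\sigma(x\mid A)},
\]
where the second equality is the Sherman--Morrison formula. These matrices are positive semidefinite, and their sum telescopes to at most $R_\emptyset=I$. With $\sigma=\sigma(x\mid A)$ we get $\psi_x^*M_x\psi_x=\sigma^2/(\lambda+\sigma)\ge\sigma-\lambda$. It therefore suffices to ensure that
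\begin{equation}\label{e:goal}
\sigma(x\mid\text{predecessors of }x)\ge1-\lambda .
\end{equation}

\emph{A potential.} If $\Psi$ has the columns $\psi_x$, $x\in A$, then $\Psi(G_A+\lambda I)^{-1}\Psi^*=I-R_A$. Taking a Schur complement, we find for $x\notin A$ that
\begin{equation}\label{e:det}
\frac{\det H_{A+x}}{\det H_A}=\frac{\lambda+\sigma(x\mid A)}{1+\lambda}\le1 .
\end{equation}
Let $f(A)=-\ln\det H_A-\theta|A|$, with $f(\emptyset)=0$. By~\eqref{e:det}, $f(A+x)\ge f(A)-\theta$. If $|A|\le2K$ and $\mu_i$ are the eigenvalues of $G_A$, then
\[
-\ln\det H_A=\sum_i\ln\frac{1+\lambda}{\mu_i+\lambda}\le\sum_i\frac{|1-\mu_i|}{\lambda}\le\frac\theta2|A|,
\]
and so
\begin{equation}\label{e:fneg}
f(A)\le-\theta|A|/2 .
\end{equation}

\emph{The batches.} Call $A$ \emph{closed} if no superset of size at most $2K$ has a larger value of $f$. By~\eqref{e:fneg} the empty set is closed. We maintain the set $A$ of indices placed in the sequence so far. When an index $x\notin A$ is enumerated, we choose $A'\supseteq A+x$ of size at most $2K$ with maximal $f(A')$. We append the elements of $A'\setminus A$ in an order described below, and replace $A$ by $A'$. The maximum can be found effectively, since the determinants are rational and $e^\theta$ is transcendental.

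The new set is closed, and $f(A')\ge f(A+x)\ge f(A)-\theta$. After $i$ enumerated indices we thus have $f(A)\ge-\theta i$, and~\eqref{e:fneg} gives $|A|\le2i$. In particular, there is always room for the next index.

\emph{The order inside a batch.} We claim that every nonempty $T\subseteq A'\setminus A$ contains an $x$ with $\sigma(x\mid (A\cup T)\setminus\{x\})\ge1-\lambda$. Starting with the whole batch, we put such an $x$ last and repeat with the rest. This gives~\eqref{e:goal}.

Let $S$ be the Schur complement of $H_A$ in $H_{A\cup T}$, and let $\nu_i$ be its eigenvalues. Since $A$ is closed, $\sum_i(-\ln\nu_i)\le\theta|T|$. Since $S\preceq H_T$, we have $\sum_i\nu_i\le|T|$. Consequently
\[
\sum_i(1-\nu_i)\le\theta|T|\qquad\text{and}\qquad\sum_i(\nu_i-1-\ln\nu_i)\le\theta|T|.
\]
The matrix $S^{-1}$ is a principal submatrix of $H_{A\cup T}^{-1}$, so $\nu_i\ge\lambda/(1+\lambda)\ge\lambda/2$. For all $\nu>0$,
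\[
\nu-1-\ln\nu=\int_1^\nu\frac{s-1}{s}\,ds\ge\frac{(1-\nu)^2}{2\max\{\nu,1\}} .
\]
Hence for $\nu\ge\lambda/2$,
\[
\frac1\nu=1+(1-\nu)+\frac{(1-\nu)^2}{\nu}\le1+(1-\nu)+\frac4\lambda(\nu-1-\ln\nu).
\]
Summing gives $\Tr S^{-1}\le(1+5\theta/\lambda)|T|=(1+\lambda)|T|$. So $(S^{-1})_{xx}\le1+\lambda$ for some $x\in T$. By Cramer's rule and~\eqref{e:det},
\[
(S^{-1})_{xx}=\frac{1+\lambda}{\lambda+\sigma(x\mid(A\cup T)\setminus\{x\})},
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:target}]
Let $a$ be the constant of Theorem~\ref{t:states}, and set
\[
j=\lceil\log(1/\delta)\rceil,\qquad k'=\max\big\{k,\ a(\lceil\log(n+1)\rceil+6j+a)\big\},\qquad m=k'+6j+32 .
\]
Then $m\ge a^2$, $n<2^\ell$ and $\ell\ge6j+30$. With $K=2^{k'+1}$, the $m$-qubit family has the near-orthogonality property for sets of size $2K$, with
\[
\eps\le200\cdot2^{-3j-15}\le2^{-3j}/80 .
\]

Consider the following quantum machine. It reads a prefix $1^j0$, lets $m$ be the number of remaining qubits, and computes $k'=m-6j-32$. If $m\ge a^2$ and $\ell\ge 6j+30$, it enumerates the strings $x'$ with $|x'|<2^\ell$ and $C(x'\mid z)\le k'$. There are fewer than $K$ of them. It applies to the remaining qubits the measurement of Lemma~\ref{l:online} with error $2^{-j}$.

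If $C(x\mid z)\le k$, this machine outputs $x$ on $\ket{1^j0}\otimes\psi_x$ with probability at least $1-\delta$. We prepare that state, preceded by the prefix that selects the machine in $Q$. The length is $k'+O(j)\le\max\{k,a\log n\}+O(j)$.
\end{proof}

For Theorem~\ref{t:list} we must also deal with strings whose complexity is below $a\log n$. We shorten them classically, using the polynomial argument of~\cite{guv} over a large field and the greedy online matching of~\cite{mrs,bmvz}.

\begin{claim}\label{c:short}
There is a polynomial-time algorithm that, for large $n$, on input $x\in\zo^n$ and $k\le a\log n$ outputs $O(n^{1-1/(2a)}\log^2n)$ strings of length at most $n^{1/a}$. If $C(x)\le k$, then one of them, $w$, satisfies $C(w)\le k+O(1)$, and a fixed partial computable function maps $w$ to $x$.
\end{claim}

\begin{proof}
Let $b=\lceil n^{1/(2a)}\rceil$, $h=\lceil n/b\rceil$ and $F=\GF(2^b)$. Let $g\in F[Y]$ be irreducible of degree $h$, and let $F_0$ consist of the first $(k+1)h$ elements of $F$. View $x$ as a polynomial $p\in F[Y]$ of degree less than $h$, and put $p_i=p^{2^i}\bmod g$ for $0\le i\le k$. The \emph{neighbors} of $x$ are the tuples $(p_0(y),\dots,p_k(y))$ with $y\in F_0$.

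Every set $S$ of at most $2^{k+1}$ strings of length $n$ has at least $|S|$ neighbors. Otherwise some nonzero polynomial $P=\sum_{j<|S|}\alpha_j\prod_iZ_i^{j_i}$ over $F$, where $j_i$ are the binary digits of $j$, vanishes at all the neighbors. For $p\in S$, the polynomial $P(p_0(Y),\dots,p_k(Y))$ has degree less than $|F_0|$ and vanishes on $F_0$, so it is zero. Reducing modulo $g$ gives $\sum_j\alpha_jp^j=0$ in the field $F[Y]/(g)$. Thus a nonzero polynomial of degree less than $|S|$ has $|S|$ roots, which is impossible.

The algorithm outputs all $w=(n,k,i,N)$, where $1\le i\le k+1$ and $N$ is a neighbor of $x$. Their number and length are as claimed. Given $k$, enumerate the strings of complexity at most $k$, of all lengths to which the claim applies. Assign to each a tuple $w$ from its own list that is still free, with $i$ as small as possible.

Among the strings of length $n$ that reach level $i$, those that find no free tuple have all their neighbors occupied at that level. By the previous paragraph they are no more numerous than the strings that are accepted there. So each level accepts at least half of the strings that reach it. As there are fewer than $2^{k+1}$ strings, all receive a tuple.

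The tuple assigned to $x$ is determined by the position of $x$ in the enumeration, written with $k+1$ bits. Hence $C(w)\le k+O(1)$. From $w$ we read $k$, repeat the assignment and recover $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:list}]
Let $e$ be a constant with $C(x)\le n+e$. For large $n$ the list has three parts.

First, we apply Theorem~\ref{t:target} to $x$ for $k=4,8,\dots,4\lceil(n+e)/4\rceil$. This provides the required program if $C(x)\ge a\log n$.

Second, we include all classical programs of length at most $\log n-3$. There are at most $n/4$ of them, and they cover the case $C(x)\le\log n-3$.

Third, for each $k$ with $\log n-3<k\le a\log n$ and each string $w$ given by Claim~\ref{c:short}, we apply Theorem~\ref{t:target} to $w$ with the bound $k+O(1)$ of the claim. We add the prefix of the machine that runs $Q$ and then applies the map $w\mapsto x$. Since $a\log|w|\le\log n<k+3$, each such state has $k+O(\log(1/\delta))$ qubits. For $k=C(x)$ one of them is a program for $x$ with error $\delta$.

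The three parts have $n/2+o(n)$ elements, and we pad the list by repetition. For the finitely many remaining $n$, a program that contains $x$ literally is $O(1)$-short.
\end{proof}

\section{Construction of states with the near-orthogonality property}\label{s:construction}

It remains to prove Theorem~\ref{t:states}. We proceed in four steps. We define the states. Given a set $B$, we remove from each state the part belonging to seeds that behave badly on $B$ (Lemma~\ref{l:trim}). We then bound the mean square overlap of the short registers (Lemma~\ref{l:key}), which is the heart of the proof. Finally, we multiply this bound by the pairwise bound for the long register.

Let $a=1000c_0^2$. For $m\ge a^2$ put
\[
\ell=\lfloor m/a\rfloor,\qquad t=3c_0\ell,\qquad u=7c_0t,\qquad q=2^u,\qquad v=\lfloor m/2\rfloor-t-u .
\]
Then $\ell\le0.001m$, $t\le0.003m$, $u\le0.021m$ and $v\ge0.45m$. A string $x$ of length $n<2^\ell$ is padded with zeros to length $n+m\le2^{2\ell}$, and we use the objects of Section~2 for that input length. With error $2^{-\ell}$ their seeds have at most $3c_0\ell=t$ bits. Whenever we supply a seed that is too long, its prefix is used. For $y\in\zo^t$ and $b\in\GF(q)$ we define three quantities.

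\begin{itemize}
\item \emph{The polynomial $P_{x,y}$.} Take $\Gamma$ from Theorem~\ref{t:guv} for sets of size $2^m$ and error $2^{-\ell}$. Write $n$ with $\ell$ bits, followed by $\Gamma(x,y)$. This has at most $\ell+2m+2t\le9v$ bits. Pad it with zeros and read it as a polynomial $P_{x,y}$ of degree at most $8$ over $\GF(2^v)$.

\item \emph{The line $L_{x,y}$.} Apply the $(8u,2^{-\ell})$ extractor of Theorem~\ref{t:li} to $x$ with seed $y$. Read its $2u$ output bits as a polynomial $L_{x,y}$ of degree at most $1$ over $\GF(q)$.

\item \emph{The tag $\tau_{x,y}(b)$.} Apply the $(u,2^{-6t})$ extractor of Theorem~\ref{t:li} to $x$, using the concatenation $yb$ as the seed, and keep $t$ output bits. The seed length of this extractor lies between $6t$ and $c_0(2\ell+6t)\le u$. Thus $yb$ is long enough, and different strings $y$ always give different seeds.
\end{itemize}

The state of $x$ is
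\begin{equation}\label{e:state}
\psi_x=2^{-(t+u+v)/2}\sum_{y\in\zo^t}\ \sum_{b\in\GF(q)}\ \sum_{r\in\GF(2^v)}\ket{y,\ b,\ r,\ L_{x,y}(b),\ \tau_{x,y}(b),\ P_{x,y}(r)} .
\end{equation}
It has $2(t+u+v)=2\lfloor m/2\rfloor$ qubits. If $m$ is odd we add a qubit $\ket0$. It is prepared by Hadamard gates on the first three registers, followed by a reversible polynomial-time computation. Item~1 of Theorem~\ref{t:states} follows.

Fix a set $B$ of at most $2^m$ indices, and let $B_n$ be its strings of length $n$. Call $B_n$ \emph{large} if $|B_n|\ge q^8$. For $x\in B_n$, we say that the pair $(x,y)$ is \emph{kept} if both of the following hold:
\begin{enumerate}
\item[(i)] no other $x'\in B_n$ has $\Gamma(x',y)=\Gamma(x,y)$;
\item[(ii)] if $B_n$ is large, at most $2|B_n|/q^2$ strings $x'\in B_n$ have $L_{x',y}=L_{x,y}$.
\end{enumerate}
Let $\phi_x$ be the part of the sum~\eqref{e:state} in which $(x,y)$ is kept. These vectors serve only in the analysis.

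\begin{lemma}\label{l:trim}
$\sum_{x\in B}\|\psi_x-\phi_x\|^2\le4\cdot2^{-\ell}|B|$.
\end{lemma}

\begin{proof}
The term of $x$ is the fraction of seeds $y$ for which $(x,y)$ is not kept. Consider one set $B_n$. By Theorem~\ref{t:guv}, the number of distinct values of $\Gamma$ on the pairs (string, seed) is at least $1-2^{-\ell}$ times the number of pairs. So at most a fraction $2\cdot2^{-\ell}$ of the pairs share their value with another pair. This bounds the failures of~(i).

If $B_n$ is large, then $(y,L_{x,y})$ is $2^{-\ell}$-close to uniform for uniform $x\in B_n$ and $y$. The outcomes that violate~(ii) have more than twice their uniform probability. Their total probability is therefore at most $2\cdot2^{-\ell}$.
\end{proof}

For $x,x'\in B$, put $\alpha_y(x,x')=0$ unless both $(x,y)$ and $(x',y)$ are kept, and in that case put
\[
\alpha_y(x,x')=\Pr_b\big[L_{x,y}(b)=L_{x',y}(b)\ \text{ and }\ \tau_{x,y}(b)=\tau_{x',y}(b)\big].
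\]
Let $\alpha(x,x')$ be the average of $\alpha_y(x,x')$ over $y$. If $x\ne x'$ and both pairs are kept, then $P_{x,y}\ne P_{x',y}$. For equal lengths this is~(i), and for different lengths it holds because $P_{x,y}$ encodes $|x|$. Two such polynomials agree in at most $8$ points, so
\begin{equation}\label{e:overlap}
0\le\phi_x^*\phi_{x'}\le8\cdot2^{-v}\,\alpha(x,x')\qquad(x\ne x').
\end{equation}

The registers $y$, $b$, $L_{x,y}(b)$ and $\tau_{x,y}(b)$ span a space of dimension $2^{2t}q^2$. The next lemma says that the mean square of $\alpha$ is within a constant factor of the inverse of this dimension, as it would be for random states. In particular, the register $y$ is not wasted.

\begin{lemma}\label{l:key}
If $B_n$ and $B_{n'}$ are large (possibly $n=n'$), then
\[
\sum_{x\in B_n}\ \sum_{x'\in B_{n'}}\alpha(x,x')^2\le\frac{40\,|B_n|\,|B_{n'}|}{2^{2t}q^2}.
\]
\end{lemma}

\begin{proof}
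The square $\alpha^2$ is the average of $\alpha_{y_1}\alpha_{y_2}$ over independent $y_1,y_2$. Fix $y_1,y_2$ and write $N'=|B_{n'}|$. Partition $B_n$ into at most $q^4$ \emph{cells}, according to the pair of lines $(L_{x,y_1},L_{x,y_2})$.

Consider a cell $T$ with lines $(L_1,L_2)$. Let $Z$ be the set of triples $(x',b_1,b_2)$ with $x'\in B_{n'}$ such that, for $i=1,2$, the pair $(x',y_i)$ is kept and $L_{x',y_i}(b_i)=L_i(b_i)$. The set $Z$ depends on the cell but not on the individual $x\in T$. We have
\begin{equation}\label{e:cell}
\sum_{x\in T}\sum_{x'\in B_{n'}}\alpha_{y_1}(x,x')\,\alpha_{y_2}(x,x')
\le\frac1{q^2}\sum_{(x',b_1,b_2)\in Z}\big|\{x\in T:\ \tau_{x,y_i}(b_i)=\tau_{x',y_i}(b_i),\ i=1,2\}\big| .
\end{equation}

\emph{Each value of $b_1$ occurs in at most $4N'/q$ triples.} There are $q$ lines through the point $(b_1,L_1(b_1))$. By~(ii), at most $2N'/q$ strings $x'$ with $(x',y_1)$ kept have one of them as $L_{x',y_1}$. If $L_{x',y_2}\ne L_2$, such a string allows at most one $b_2$. Again by~(ii), at most $2N'/q^2$ strings with $(x',y_2)$ kept have $L_{x',y_2}=L_2$, and each allows $q$ values of $b_2$. This proves the assertion. By symmetry it holds also for $b_2$, and it implies $|Z|\le4N'$.

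\emph{Cells with $|T|\ge q$.} Apply Lemma~\ref{l:cz} to the tag extractor and the uniform distribution on $T$. At most a fraction $2^{-3t}$ of the strings $yb$ give bad seeds. So for each fixed $y$, at most $2^{-2t}q$ values of $b$ do. By the previous paragraph, at most $8\cdot2^{-2t}N'$ triples involve a bad seed $y_1b_1$ or $y_2b_2$. Each of them contributes at most $|T|$ to the sum in~\eqref{e:cell}.

For any other triple, the two tags of $x'$ are fixed values, and Lemma~\ref{l:cz} bounds the number of $x\in T$ that match them. If $y_1\ne y_2$, the two seeds are distinct, and the number is at most $3\cdot2^{-2t}|T|$. If $y_1=y_2$, we use only the first tag and get at most $2\cdot2^{-t}|T|$. Hence~\eqref{e:cell} is at most
\[
20\cdot2^{-2t}\,\frac{|T|N'}{q^2}\quad\text{if }y_1\ne y_2,\qquad\qquad16\cdot2^{-t}\,\frac{|T|N'}{q^2}\quad\text{if }y_1=y_2 .
\]

\emph{Cells with $|T|<q$.} Together they contain at most $q^5\le2^{-2t}|B_n|$ strings. Using only $|Z|\le4N'$, they contribute at most $4\cdot2^{-2t}|B_n|N'/q^2$ in total.

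We sum over the cells and average over $y_1,y_2$. The event $y_1=y_2$ has probability $2^{-t}$, so the result is at most $(20+16+4)\,2^{-2t}|B_n|N'/q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:states}]
We verify item~2. The sets $B_n$ that are not large contain fewer than $2^{\ell+8u}$ strings altogether. For pairs involving such a string we use $\alpha\le1$, and for the other pairs we use Lemma~\ref{l:key}. By~\eqref{e:overlap},
\begin{equation}\label{e:frob}
\sum_{x\ne x'}(\phi_x^*\phi_{x'})^2\le\frac{64}{2^{2v}}\Big(\frac{40|B|^2}{2^{2t+2u}}+2|B|\,2^{\ell+8u}\Big)\le\Big(\frac{5120\,|B|}{2^m}+2^{-\ell}\Big)|B| .
\end{equation}
Here we used $2(t+u+v)\ge m-1$ and $7+2\ell+8u\le2v$.

Let $\Psi$ and $\Phi$ be the matrices with columns $\psi_x$ and $\phi_x$, for $x\in B$. Both have Frobenius norm at most $\sqrt{|B|}$. Recall that $\|XY\|_1\le\|X\|_F\|Y\|_F$. By Lemma~\ref{l:trim},
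\[
\|G_B-\Phi^*\Phi\|_1\le(\|\Psi\|_F+\|\Phi\|_F)\,\|\Psi-\Phi\|_F\le4\cdot2^{-\ell/2}|B| .
\]
The diagonal part of $\Phi^*\Phi-I$ has trace norm $\sum_x\|\psi_x-\phi_x\|^2\le4\cdot2^{-\ell}|B|$. The off-diagonal part has trace norm at most $\sqrt{|B|}$ times its Frobenius norm, which is bounded by~\eqref{e:frob}. Adding the three terms,
\[
\|G_B-I\|_1\le\Big(9\cdot2^{-\ell/2}+72\sqrt{|B|/2^m}\Big)|B| .\qedhere
\]
\end{proof}

\section{Lower bounds}\label{s:lb}

For constant $\delta$ our results involve three parameters: the overhead, the size of the list, and the threshold $a\log n$. By Lemma~\ref{l:muller}, the overhead is optimal up to an additive constant. We now show that the other two are optimal up to constant factors, even without a bound on the running time.

\begin{theorem}\label{t:lb}
(1) Let $c(n)$ be computable. Suppose that a randomized algorithm always halts and outputs $T(n)$ circuits. Suppose that for every $x$, with probability at least $1/2$, one of them prepares a $c(n)$-short quantum program for $x$ with error $1/3$. Then $T(n)=\Omega(n/(c(n)+1))$ for infinitely many $n$.

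(2) For $0<\gamma<1$, Theorem~\ref{t:target} is false with $\gamma\log n$ in place of $a\log n$, for algorithms of any running time.
\end{theorem}

\begin{proof}
(1) We follow the argument of~\cite[Theorem 5.1(3)]{bz14}. Let $b$ be the constant of Lemma~\ref{l:muller}. Call an integer $j$ \emph{likely} if, with probability at least $1/2$, the number of qubits of some state in the list lies in $[j-b,\,j+c]$. The set of likely integers is computable from $x$ and contains $C(x)$. It has at most $2T(b+c+1)$ elements, since each state accounts for $b+c+1$ integers. By~\cite{beigel}, a computable set that always contains $C(x)$ has $\Omega(|x|)$ elements for infinitely many $x$.

(2) Let $n$ be a large power of two, $k=\lfloor\gamma\log n\rfloor$ and $\delta=1/3$. The $2^n$ states lie in $O(\log n)$ spaces, each of dimension $O(n^\gamma)$. The unit spheres of these spaces can be covered by $2^{O(n^\gamma)}$ sets of diameter less than $1/4$. So two distinct strings $x,x'$ have states of the same length at Euclidean distance less than $1/4$. Such a pair can be computed from $n$ (we may assume that $\gamma$ is rational). Hence $C(x)$ and $C(x')$ are at most $\log\log n+O(1)\le k$. The probability of the output $x$ differs by less than $1/4$ between the two states. But it should be at least $2/3$ for one and at most $1/3$ for the other.
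\end{proof}

\section{Quantum vs.\ randomized computation}\label{s:vs}

Theorem~\ref{t:list} and inequality~\eqref{e:classical} give a quadratic separation in list size: for constant overhead, quantum lists have size $\Theta(n)$ and classical randomized lists have size $\Omega(n^2)$. There is also a separation without lists. Bauwens and Zimand separated randomized from deterministic algorithms by means of a promise problem, which we restrict to strings of high complexity.

\medskip
TASK T: Given $x$ and the number $C(x)$, with the promise that $C(x)\ge|x|/3$, produce a $c$-short program for $x$.
\medskip

By Theorem~\ref{t:target}, a quantum computer solves this task in polynomial time with a constant $c$, the program being quantum. A classical computer cannot come close. Bounds of this kind appear in~\cite{bmvz,bz14,bz23}. We include the proof in order to check that the hard instances satisfy the promise.

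\begin{lemma}\label{l:classical}
No randomized algorithm running in computably bounded time solves Task~T with classical programs, success probability $1/2$ and $c=\lfloor\log n-2\log\log n\rfloor$ for all large $n=|x|$.
\end{lemma}

\begin{proof}
Suppose there is one. By enforcing the time bound, we may assume that it halts on all inputs. By a theorem of Chaitin~\cite{chaitin}, there is a constant $\kappa$ such that every string has at most $\kappa2^c$ programs that are $c$-short. So on a valid input, some $c$-short program is produced with probability at least $p=2^{-c}/(2\kappa)$.

Let $b$ be a large constant, and let $n=2k$ be large. For $x\in\zo^n$, let $N(x)$ be the set of strings of length at most $k+b+c$ that are produced with probability at least $p$ on one of the inputs $(x,k-1),\dots,(x,k+b)$. Then $|N(x)|\le D:=(b+2)/p=O(n/\log^2n)$.

Choose at random a set $R$ of $2^{k-2}$ strings of length at most $k+b+c$. It contains $N(x)$ with probability at least $2^{-(b+c+4)D}\ge2^{-n/4}$. Hence some $R$ contains $N(x)$ for at least $2^k$ strings $x$. Take the first such $R$ and the first $2^k$ such strings.

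Each of these strings is computable from $b$ and its $k$-bit index. Its complexity is thus at most $k+2\log b+O(1)\le k+b$. Fewer than $2^{k-1}$ of them have complexity below $k-1$, and at most $2^{k-2}$ have a program in $R$. So one of them satisfies $k-1\le C(x)\le k+b$ and has no program in $R$. This $x$ meets the promise, and therefore $N(x)\subseteq R$ contains a program for $x$. This is a contradiction.
\end{proof}

\emph{Note.} The proof of Theorem~\ref{t:target} uses nothing about $U$ except that at most $2^{k+1}$ strings have complexity at most $k$, and that they can be enumerated. It therefore relativizes, with the oracle given to the decompressor alone. Apart from a prefix of constant length, the same state is optimal up to an additive constant for all oracles and all conditions at once.

\end{document}
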